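\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Herm}{\mathbb{H}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\psdle}{\preccurlyeq}
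\newcommand{\psdge}{\succcurlyeq}
\newcommand{\ac}{\alpha^{\mathrm{c}}}

\title{The Optimal Loss in Matrix Beckner Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much a scalar Beckner inequality for a reversible
Markov chain says about matrix-valued functions.  For each exponent
$p \in (1,2)$, the matrix constant is at least $2(p-1)/p$ times the scalar
constant, and this factor cannot be improved.  The extremal chains are systems
of indistinguishable particles, whose scalar functions relax as fast as the
spectral gap permits while a sum of rank-one matrices relaxes as slowly as the
spectral gap permits.
\end{abstract}

\section{Introduction} \label{sec:intro}

Beckner inequalities~\cite{Bec89,LO00,BT06} control the decay of the power
entropy $\E f^p - (\E f)^p$ along a Markov semigroup.  The exponent $p = 2$
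gives the Poincar\'e inequality, and the limit $p \downarrow 1$ gives the
modified log-Sobolev inequality~\cite{APS22}.

Power entropies also make sense for functions that take positive-semidefinite
values.  Chen and Tropp~\cite{CT14} proved that these matrix entropies are
subadditive.  Cheng, Hsieh, and Tomamichel~\cite{CHT17} related their decay to
matrix Sobolev inequalities, and Li~\cite{Li20} obtained matrix Beckner
inequalities from curvature and for several classical random walks.  Matrix
versions of these inequalities are a route to moment bounds for random matrices
and to decay estimates for quantum semigroups~\cite{CT14,GJLL22,GJXZ26}.

It would be convenient if the matrix inequalities came for free.  When $p = 2$,
they do: a scalar Poincar\'e inequality holds for matrices of every size with
the same constant~\cite{HT21,GKS21}.  So one is led to ask whether a scalar
Beckner inequality also passes to matrices, either exactly or up to a universal
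factor.

We answer this question for every $p \in (1,2)$.  Write $\lambda$ for the
spectral gap, $\alpha_p$ for the scalar Beckner constant, and $\ac_p$ for the
best constant that is valid in all matrix dimensions.  With $p' = p/(p-1)$,
standard arguments give
\begin{equation} \label{eqn:chain}
\frac{4\lambda}{p'} \;\leq\; \ac_p \;\leq\; \alpha_p \;\leq\; 2\lambda .
\end{equation}
We construct finite reversible chains for which the first and the last
inequality are nearly tight \emph{at the same time}.  Thus the worst ratio
$\ac_p / \alpha_p$ equals $2/p'$.  This number is less than one for every
$p < 2$, and it vanishes as $p \downarrow 1$.  The precise statements are
Theorems~\ref{thm:separation} and~\ref{thm:loss}.

We give two applications.  A matrix strong data processing constant can exceed
its scalar counterpart by an arbitrary factor (Corollary~\ref{cor:sdpi}), and
the relations~\eqref{eqn:chain} are the only constraints on the three constants
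(Corollary~\ref{cor:range}).  We do not settle the endpoint $p = 1$; see
Section~\ref{sec:complements}.

\begin{rem}[Prior Work]
The closest result that we know is due to Wang and Gohari~\cite{WG26}.  They
give examples in which the strong data processing constant of a matrix
$\Phi$-entropy is larger than the scalar one.  Our results concern reversible
semigroups, cover every power $p \in (1,2)$, and identify the exact size of the
effect.  Lower bounds for noncommutative Beckner constants in terms of the
spectral gap appear in~\cite{LL22,GJXZ26}, and we claim no novelty
for~\eqref{eqn:chain}.  Gao, Junge, LaRacuente, and Li~\cite{GJLL22} showed that
the log-Sobolev inequality with the $L_2$ Dirichlet form fails for matrices on
every ergodic symmetric semigroup.  The present problem is different, because
$\ac_p$ is positive whenever $\lambda$ is.
\end{rem}

\subsection{Technical Approach}

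A random walk on a path, with a small drift toward one end, shows that the
lower bound in~\eqref{eqn:chain} is sharp.  This classical example is slow
for scalar functions too.  Our task is to conceal it from scalar functions
while leaving it visible to matrices.

To conceal it, we run $N$ independent copies and forget their order.  A
symmetric function depends weakly on each copy, and we prove that such functions
obey the Beckner inequalities of Gaussian space up to a small error.  This step
is a quantitative form of the passage from the cube to Gaussian
space~\cite{Gro75,Bec89}.  It is guided by the principle that functions with
small influences behave like functions of Gaussian variables~\cite{MOO10}.

To leave it visible, we let each copy carry a random vector in $\R^d$, and we
add up the weighted projectors onto these vectors.  When $d$ is large, the
projectors are almost orthogonal, so no averaging takes place among the copies.
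The projector onto a random vector is a polynomial of degree two that occupies
a tiny fraction of the space.  Tensor powers of unit vectors play a similar role
in semidefinite relaxations of small-set expansion~\cite{RST10}.

The two steps are compatible because the number $N$ of copies can be chosen
before the dimension $d$.  We arrange this by letting the vectors drift very
slowly, which gives a log-Sobolev constant that does not depend on $d$.

\section{Notation and Preliminaries} \label{sec:notation}

Here we fix notation and collect the standard results that the proofs use.
Throughout, $p \in (1, 2]$ unless we say otherwise, and $1/p' = 1 - 1/p$.

\subsection{Matrices and Trace Inequalities}

Let $\Herm^d_+$ be the cone of $d \times d$ positive-semidefinite matrices, and
let $\psdle$ be the semidefinite order.  Powers of a matrix are defined by
spectral calculus, and they bind before the trace.  For $0 < s \leq 1$, the map
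$\mtx{A} \mapsto \mtx{A}^s$ is operator monotone and operator concave on
$\Herm^d_+$~\cite[Chap.~V]{Bha97}.  Weyl's monotonicity theorem gives
\begin{equation} \label{eqn:monotone}
\mtx{0} \psdle \mtx{A} \psdle \mtx{B}
\quad\text{implies}\quad
\tr \mtx{A}^p \leq \tr \mtx{B}^p .
\end{equation}
We also need McCarthy's inequality~\cite{McC67}.  If
$\mtx{A} = \sum_i \mtx{A}_i$ with $\mtx{A}_i \in \Herm^d_+$, then operator
monotonicity of the power $p - 1$ yields
\begin{equation} \label{eqn:mccarthy}
\tr \mtx{A}^p = \sum\nolimits_i \tr\big[ \mtx{A}_i \mtx{A}^{p-1} \big]
	\geq \sum\nolimits_i \tr \mtx{A}_i^p .
\end{equation}

\subsection{Markov Chains}

A \emph{chain} is an irreducible, continuous-time Markov chain on a finite set
$\Omega$ with at least two points, reversible with respect to a probability
measure $\mu$.  We write $L$ for its generator and $P_t = \e^{tL}$ for its
semigroup.  The symbols $\E$, $\Var$, and $\norm{\cdot}_r$ refer to $\mu$.  The
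semigroup acts entrywise on matrix-valued functions.  For Hermitian-valued
$\mtx{F}$ and $\mtx{G}$, the Dirichlet form is
$$
\Dir(\mtx{F}, \mtx{G}) := - \E \tr[ \mtx{G} \, L\mtx{F} ]
	= \frac{1}{2} \sum_{x \neq y} \mu(x) L(x,y)
	\tr\big[ (\mtx{F}(x) - \mtx{F}(y)) (\mtx{G}(x) - \mtx{G}(y)) \big].
$$
The \emph{spectral gap} $\lambda$ and the \emph{log-Sobolev constant} $\rho$ are
the largest numbers for which
$$
\lambda \Var(g) \leq \Dir(g, g)
\quad\text{and}\quad
\rho \E\big[ g^2 \log( g^2 / \norm{g}_2^2 ) \big] \leq \Dir(g, g)
\quad\text{for all nonzero $g : \Omega \to \R$.}
$$
Both numbers are positive.  In a \emph{product} of chains, the coordinates
evolve independently, each at its original speed.

\begin{fact}[Log-Sobolev Constants] \label{fact:lsi}
The following statements hold.
\begin{enumerate}
\item	The spectral gap of a product is the minimum of the spectral gaps of the
	factors.  The same is true of the log-Sobolev constant.
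\item	The chain on $\{\pm 1\}$ that flips at rate $\theta/2$ has
	$\lambda = \theta$ and $\rho = \theta/2$.
\item	Every chain satisfies $\norm{P_t g}_r \leq \norm{g}_2$ when
	$2 \leq r \leq 1 + \e^{4\rho t}$.
\end{enumerate}
\end{fact}

\noindent
These results go back to Gross~\cite{Gro75}.  See~\cite[Sec.~3]{DS96} for finite
chains.

\section{Power Entropies and Their Decay} \label{sec:entropy}

This section defines the constants that we compare, and it proves the
relations~\eqref{eqn:chain}.

\subsection{Beckner Constants}

\begin{defn}[Beckner Constants] \label{def:beckner}
The \emph{power entropy} of $\mtx{F} : \Omega \to \Herm^d_+$ is
$$
\Ent_p(\mtx{F}) := \E \tr \mtx{F}^p - \tr (\E \mtx{F})^p .
$$
Let $\alpha_p^{(d)}$ be the largest number $\alpha$ for which
\begin{equation} \label{eqn:beckner}
\alpha \Ent_p(\mtx{F}) \leq p \, \Dir(\mtx{F}, \mtx{F}^{p-1})
\quad\text{for all $\mtx{F} : \Omega \to \Herm^d_+$.}
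\end{equation}
The \emph{scalar} Beckner constant is $\alpha_p := \alpha_p^{(1)}$.  The
\emph{complete} Beckner constant is $\ac_p := \inf_d \alpha_p^{(d)}$.
\end{defn}

The right-hand side of~\eqref{eqn:beckner} is the derivative of
$-\Ent_p(P_t \mtx{F})$ at $t = 0$.  Therefore, \eqref{eqn:beckner} is equivalent
to the decay estimate
\begin{equation} \label{eqn:decay}
\Ent_p(P_t \mtx{F}) \leq \e^{-\alpha t} \Ent_p(\mtx{F})
\quad\text{for all $t \geq 0$ and all $\mtx{F} : \Omega \to \Herm^d_+$.}
\end{equation}

\begin{fact}[Convexity and Subadditivity] \label{fact:subadd}
Let $p \in [1, 2]$.
\begin{enumerate}
\item	For each Hermitian $\mtx{H}$, the second derivative of
	$s \mapsto \tr (\mtx{A} + s \mtx{H})^p$ at $s = 0$ is a convex function of the
	positive-definite matrix $\mtx{A}$.
\item	Under a product measure,
	$\Ent_p(\mtx{F}) \leq \sum_i \E \Ent_p^{(i)}(\mtx{F})$, where $\Ent_p^{(i)}$ is
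	computed in the $i$th coordinate with the others held fixed.
\end{enumerate}
\end{fact}

\noindent
Fact~\ref{fact:subadd} is due to Chen and Tropp~\cite{CT14}.  The scalar case,
which is all that Theorem~\ref{thm:separation} requires, appears in~\cite{LO00}.
By subadditivity, and by testing functions of one coordinate, the constant
$\alpha_p^{(d)}$ of a product is the minimum of the constants of the factors.

\subsection{Bounds from the Spectral Gap}

\begin{prop}[Universal Bounds] \label{prop:universal}
Every chain satisfies the matrix Stroock--Varopoulos inequality
\begin{equation} \label{eqn:sv}
p \, \Dir(\mtx{F}, \mtx{F}^{p-1}) \geq \frac{4}{p'} \, \Dir(\mtx{F}^{p/2}, \mtx{F}^{p/2})
\quad\text{for all $\mtx{F} : \Omega \to \Herm^d_+$.}
\end{equation}
Moreover, $4\lambda / p' \leq \ac_p \leq \alpha_p \leq 2\lambda$.
\end{prop}

\begin{proof}
For $a, b \geq 0$, apply the Cauchy--Schwarz inequality to the integral of
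$s^{p/2-1}$ between $a$ and $b$.  This gives
$$
p \, (a - b)(a^{p-1} - b^{p-1}) \geq \frac{4}{p'} \, (a^{p/2} - b^{p/2})^2 .
$$
If $\mtx{A}$ and $\mtx{B}$ have orthonormal eigenpairs $(a_i, \bm{u}_i)$ and
$(b_j, \bm{w}_j)$, then, for real functions $\varphi$ and $\chi$,
$$
\tr\big[ (\varphi(\mtx{A}) - \varphi(\mtx{B})) (\chi(\mtx{A}) - \chi(\mtx{B})) \big]
	= \sum\nolimits_{i,j} \abs{\bm{u}_i^* \bm{w}_j}^2
	(\varphi(a_i) - \varphi(b_j)) (\chi(a_i) - \chi(b_j)).
$$
The two displays imply~\eqref{eqn:sv}.

Put $\mtx{G} = \mtx{F}^{p/2}$.  Operator concavity gives
$\E \mtx{G} \psdle (\E \mtx{F})^{p/2}$, so
$\tr (\E \mtx{G})^2 \leq \tr (\E \mtx{F})^p$ by~\eqref{eqn:monotone}.  Apply the
Poincar\'e inequality to the real and imaginary parts of each entry of
$\mtx{G}$ to obtain
$$
\Ent_p(\mtx{F}) \leq \E \tr \mtx{G}^2 - \tr (\E \mtx{G})^2
	\leq \lambda^{-1} \Dir(\mtx{G}, \mtx{G}).
$$
Together with~\eqref{eqn:sv}, this proves $\ac_p \geq 4\lambda/p'$.  For the
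bound $\alpha_p \leq 2\lambda$, insert $f = 1 + s g$ into~\eqref{eqn:beckner},
where $Lg = -\lambda g$, and compare the terms of order $s^2$.
\end{proof}

\section{Scalar versus Matrix Beckner Inequalities} \label{sec:main}

We can now state the main results.  The first produces a single chain that
separates scalars from matrices over a whole range of exponents and times.

\begin{thm}[Maximal Separation] \label{thm:separation}
Fix $\eps \in (0,1)$ and $T \geq 1$.  There are a chain with spectral gap
$\lambda = 1$ and a dimension $d$ with the following properties for every
$p \in [1 + \eps, 2]$.
\begin{enumerate}
\item	The scalar Beckner constant satisfies $\alpha_p \geq 2 - \eps$.
\item	There is a function $\mtx{F} : \Omega \to \Herm^d_+$, with
	$\Ent_p(\mtx{F}) > 0$, for which
	\begin{equation} \label{eqn:slow}
	\Ent_p(P_t \mtx{F}) \geq (1 - \eps) \, \e^{-4t/p'} \Ent_p(\mtx{F})
	\quad\text{when $0 \leq t \leq T$.}
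	\end{equation}
\end{enumerate}
\end{thm}

\noindent
We complete the proof in Section~\ref{sec:proof}.

Proposition~\ref{prop:universal} shows that neither assertion can be improved
beyond the error $\eps$.  Since $T$ is arbitrary, the theorem also rules out the
weaker form of~\eqref{eqn:decay} in which the right-hand side carries a constant
depending on $p$.

\begin{thm}[Optimal Loss] \label{thm:loss}
For each $p \in (1, 2]$,
$$
\inf \frac{\ac_p}{\alpha_p} = \frac{2(p-1)}{p},
$$
where the infimum ranges over all finite, irreducible, reversible Markov chains.
\end{thm}

\begin{proof}
Proposition~\ref{prop:universal} gives $\ac_p / \alpha_p \geq 2/p'$.  For the
converse, take $\eps \leq p - 1$ and $T = 1$ in Theorem~\ref{thm:separation}.
A comparison of~\eqref{eqn:decay} with~\eqref{eqn:slow} at $t = 1$ shows that
\begin{equation} \label{eqn:corner}
\lambda = 1, \qquad 2 - \eps \leq \alpha_p \leq 2,
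\qquad \frac{4}{p'} \leq \ac_p \leq \frac{4}{p'} + \log \frac{1}{1 - \eps}.
\end{equation}
Let $\eps \downarrow 0$.
\end{proof}

\begin{rem}[Real Matrices]
The function $\mtx{F}$ in Theorem~\ref{thm:separation} takes real symmetric
values, so nothing changes if we work over the real field.
\end{rem}

\section{Application: Strong Data Processing} \label{sec:sdpi}

Let $(X, Y)$ be a pair of random variables with finite ranges.  The strong data
processing constant of the power entropy in dimension $d$ is
$$
\eta_p^{(d)}(X; Y) := \sup_{\mtx{F}}
	\frac{\Ent_p\big( \E[ \mtx{F}(X) \,|\, Y ] \big)}{\Ent_p\big( \mtx{F}(X) \big)},
$$
where $\mtx{F}$ ranges over $\Herm^d_+$-valued functions with positive entropy.
For $p = 2$, this is the squared maximal correlation in every dimension.  For
smaller exponents, the matrix constant is not even comparable with the scalar
one.

\begin{cor}[Unbounded Gap in Data Processing] \label{cor:sdpi}
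Fix $p \in (1, 2)$ and $M > 0$.  There are an exchangeable pair $(X, Y)$ with
finite range and a dimension $d$ for which
$$
\eta_p^{(d)}(X; Y) > M \, \eta_p^{(1)}(X; Y).
$$
\end{cor}

\begin{proof}
Since $4/p' < 2$, we can select a positive $\eps < \min\{ p - 1, \, 2 - 4/p' \}$.
Let $X$ and $Y$ be the positions at times $0$ and $T$ of the stationary chain
from Theorem~\ref{thm:separation}.  By reversibility, the pair is exchangeable,
and $\E[\mtx{F}(X) \,|\, Y] = (P_T \mtx{F})(Y)$.  Therefore,
$$
\eta_p^{(1)}(X; Y) \leq \e^{-(2 - \eps) T}
\quad\text{and}\quad
\eta_p^{(d)}(X; Y) \geq (1 - \eps) \, \e^{-4T/p'}.
$$
The ratio of the second bound to the first exceeds $M$ when $T$ is large.
\end{proof}

\section{Application: The Joint Range of the Constants} \label{sec:range}

Theorem~\ref{thm:separation} supplies one corner of the region described
by~\eqref{eqn:chain}.  The other two corners come from classical examples, and
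products fill in the rest.

\begin{cor}[Joint Range] \label{cor:range}
Fix $p \in (1, 2)$.  As the chain varies, the points
$(\alpha_p / \lambda, \, \ac_p / \lambda)$ form a dense subset of the triangle
$$
\{ (x, y) : 4/p' \leq y \leq x \leq 2 \}.
$$
\end{cor}

\begin{proof}
Proposition~\ref{prop:universal} places every point in the triangle.  To
approach a given point $(x, y)$, we use three chains.

The first is the chain on $\{\pm 1\}$ with spectral gap one.  Consider a
positive-definite function $\mtx{F}(\pm 1) = \mtx{A} \pm \mtx{H}$, and define
$$
h(s) := \tfrac{1}{2} \tr (\mtx{A} + s\mtx{H})^p
	+ \tfrac{1}{2} \tr (\mtx{A} - s\mtx{H})^p - \tr \mtx{A}^p
\quad\text{for $\abs{s} \leq 1$.}
$$
By Fact~\ref{fact:subadd}(1), the even function $h''$ is convex, so it is
nondecreasing on $[0,1]$.  Hence
$h(s) = s^2 \int_0^1 (1 - u) \, h''(su) \, \mathrm{d}u \leq s^2 h(1)$ for
$s \in [0,1]$.  Since $\Ent_p(P_t \mtx{F}) = h(\e^{-t})$, a continuity argument
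gives $\ac_p = \alpha_p = 2$.

The second chain has $\lambda \geq 1$, while $\alpha_p$ and $\ac_p$ are as close
to $4/p'$ as we wish.  It is provided by Remark~\ref{rem:path} below.  Speed it
up by the factor $x p'/4 \geq 1$.

The third chain is the one in~\eqref{eqn:corner}.  Speed it up by the factor
$y p'/4 \geq 1$.

Now form the product of the three chains.  Each of its constants is the minimum
over the factors.  The product has $\lambda = 1$, its scalar constant is close
to $\min\{2, \, x, \, y p'/2\} = x$, and its complete constant is close to
$\min\{2, \, x, \, y\} = y$.
\end{proof}

\section{Beckner Inequalities for Symmetric Functions} \label{sec:symmetric}

We turn to the proof of Theorem~\ref{thm:separation}, beginning with the scalar
half.  For a nonnegative function $g$ and an exponent $q \in [1, 2]$, define
$$
B_q(g) := \norm{g}_2^2 - \norm{g}_q^2 = \Ent_{2/q}(g^q).
$$
For the Ornstein--Uhlenbeck semigroup, which has spectral gap one, Beckner's
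theorem~\cite{Bec89} states that $B_q(g) \leq (2 - q) \, \Dir(g, g)$.  Symmetric
functions on a large product nearly satisfy the same bound.

\begin{thm}[Symmetric Functions] \label{thm:symmetric}
For all $\rho_0 > 0$ and $\kappa \in (0,1)$, there is a number
$N = N(\rho_0, \kappa)$ with the following property.  Consider any chain with
$\lambda \geq 1$ and $\rho \geq \rho_0$, and form the product of $N$ copies.
If $g \geq 0$ is invariant under permutations of the coordinates, then
$$
B_q(g) \leq (2 - q + \kappa) \, \Dir(g, g)
\quad\text{for all $q \in [1, 2]$.}
$$
\end{thm}

\noindent
It is essential that $N$ does not depend on the size of the state space.  The
next three subsections contain the proof.

\subsection{A Variational Formula}

For $c > 0$ and $u \geq 0$, set
$$
\psi_c(u) := u^2 - \frac{2}{q} \, c^{2-q} u^q + \Big( \frac{2}{q} - 1 \Big) c^2 .
$$
The weighted arithmetic--geometric mean inequality gives
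$c^{2-q} \norm{g}_q^q \leq (q/2) \norm{g}_q^2 + (1 - q/2) \, c^2$.  As a result,
\begin{equation} \label{eqn:variational}
B_q(g) \leq \E \psi_c(g)
\quad\text{for all $c > 0$, with equality when $c = \norm{g}_q$.}
\end{equation}
We need two elementary properties of $\psi_c$.

\begin{lemma}[Estimates for $\psi_c$] \label{lem:psi}
Let $q \in [1, 2]$, $c > 0$, $\delta \in (0,1)$, and $r > 2$.  For all
$u, w \geq 0$,
\begin{align}
\psi_c(u) &\leq \psi_c(w) + 2 \abs{u - w} \abs{w - c} + (u - w)^2 ;
	\label{eqn:psi-lip} \\
\psi_c(u) &\leq (2 - q + \delta) (u - c)^2 + (\delta c)^{2 - r} \abs{u - c}^r .
	\label{eqn:psi-taylor}
\end{align}
\end{lemma}

\noindent
The calculus is carried out in Appendix~\ref{sec:psi}.

\subsection{Smoothing the Function}

We may assume that $g$ is not constant and that $\Dir(g, g) = 1$.  Put
$\delta = \kappa/12$ and $\tau = \delta^2$.  Introduce the function
$$
h := P_\tau g + \delta \geq \delta .
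$$
Since $(1 - \e^{-s})^2 \leq s$ for $s \geq 0$, the spectral theorem gives
$\norm{g - P_\tau g}_2^2 \leq \tau$.  The spectral gap of the product is at
least one, so
\begin{equation} \label{eqn:smooth}
\norm{g - h}_2 \leq 2\delta
\quad\text{and}\quad
\Var(h) \leq \Dir(h, h) \leq 1 .
\end{equation}

Take $c = \norm{h}_q$.  Then
$0 \leq c - \E h \leq \norm{h}_2 - \E h \leq \Var(h)^{1/2}$, which implies
$$
\norm{h - c}_2^2 = \Var(h) + (c - \E h)^2 \leq 2 .
$$
Combine~\eqref{eqn:variational}, \eqref{eqn:psi-lip}, and the Cauchy--Schwarz
inequality to reach
\begin{equation} \label{eqn:g-to-h}
B_q(g) \leq \E \psi_c(g)
	\leq B_q(h) + 4\sqrt{2} \, \delta + 4 \delta^2
	\leq B_q(h) + 10 \delta .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:symmetric}}

Let $\E_i$ average over the $i$th coordinate, and write
$D_i u := u - \E_i u$.  The Poincar\'e inequality in each coordinate gives
$\sum_i \norm{D_i u}_2^2 \leq \Dir(u, u)$ for every function $u$.  Because $g$
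is symmetric, the norms $\norm{D_i g}_2$ all coincide.  Thus
\begin{equation} \label{eqn:influence}
\sum\nolimits_{i=1}^N \norm{D_i h}_2^2 \leq 1
\quad\text{and}\quad
\norm{D_i g}_2 \leq N^{-1/2}
\quad\text{for each $i$.}
\end{equation}
Set $r = 1 + \e^{4 \rho_0 \tau} > 2$.  The operator $D_i$ annihilates constants
and commutes with $P_\tau$.  The product has log-Sobolev constant at least
$\rho_0$, so Fact~\ref{fact:lsi} yields
\begin{equation} \label{eqn:hyper}
\norm{D_i h}_r = \norm{P_\tau D_i g}_r \leq \norm{D_i g}_2 \leq N^{-1/2}.
\end{equation}

Apply subadditivity, Fact~\ref{fact:subadd}(2), to the scalar function $h^q$
with the exponent $2/q$.  Bound the $i$th term by
applying~\eqref{eqn:variational} in the $i$th coordinate with
$c = \E_i h \geq \delta$, and then invoke~\eqref{eqn:psi-taylor}.  We obtain
\begin{align*}
B_q(h) \leq \sum_{i=1}^N \E \psi_{\E_i h}(h)
	&\leq (2 - q + \delta) \sum_{i=1}^N \norm{D_i h}_2^2
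	+ \delta^{2(2 - r)} \sum_{i=1}^N \norm{D_i h}_r^r \\
	&\leq 2 - q + \delta + (N \delta^4)^{-(r-2)/2} .
\end{align*}
The last step uses~\eqref{eqn:influence} and~\eqref{eqn:hyper}.  The numbers
$\delta$ and $r$ depend only on $\rho_0$ and $\kappa$, so we can choose
$N = N(\rho_0, \kappa)$ to make the final term at most $\delta$.  In view
of~\eqref{eqn:g-to-h}, we conclude that $B_q(g) \leq 2 - q + 12\delta$.  This
proves Theorem~\ref{thm:symmetric}.

\section{Constructing a Particle} \label{sec:particle}

Next, we build the chain to which Theorem~\ref{thm:symmetric} will be applied.
Its state consists of a height and a vector.  The height performs a biased walk,
and the vector is discarded whenever the height reaches zero.

\subsection{A Biased Walk} \label{sec:path}

Fix $\beta > 0$ and an integer $k \geq 1$.  Let
$b := \big( 2\cosh(\beta/2) - 2 \big)^{-1}$.  The \emph{height chain} $(A_t)$
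lives on $\{0, 1, \dots, k\}$.  It steps down at rate $b \, \e^{\beta/2}$ and up
at rate $b \, \e^{-\beta/2}$, whenever the step remains inside this set.  It is
reversible with respect to the probability measure
$\nu(a) \propto \e^{-\beta a}$.  We denote its Dirichlet form by
$\Dir_{\mathrm{ht}}$.

\begin{lemma}[Hardy Inequality] \label{lem:hardy}
If $h(0) = 0$, then $\norm{h}_{L_2(\nu)}^2 \leq \Dir_{\mathrm{ht}}(h, h)$.
\end{lemma}

\begin{proof}
Write $u(a) = \nu(a)^{1/2} h(a)$, and note that $u(0) = 0$.  By the triangle
inequality in $\ell_2$,
$$
\Dir_{\mathrm{ht}}(h, h)
	= b \, \e^{\beta/2} \sum_{a=1}^k \big( u(a) - \e^{-\beta/2} u(a-1) \big)^2
	\geq b \, \e^{\beta/2} \big( 1 - \e^{-\beta/2} \big)^2 \sum_{a=1}^k u(a)^2 .
$$
The coefficient of the last sum equals one.
\end{proof}

Let $S_t$ be the semigroup of the height chain killed at zero.  That is,
$$
(S_t f)(a) := \E\big[ f(A_t) \, \mathbf{1}\{ A_s \neq 0 \text{ for all } s \leq t \}
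	\,\big|\, A_0 = a \big].
$$
Lemma~\ref{lem:hardy} says that $S_t$ decays at rate at least one in $L_2$.  In
$L_p$, the decay is slower, as we can see from the function
\begin{equation} \label{eqn:fp}
f_p(0) := 0
\quad\text{and}\quad
f_p(a) := \e^{\beta a / p}
\quad\text{for $a = 1, \dots, k$.}
\end{equation}

\begin{lemma}[Slow Decay of the Killed Walk] \label{lem:killed}
Fix $\delta \in (0,1)$ and $T \geq 1$.  There is a $\beta > 0$ such that, for
all sufficiently large $k$,
$$
\norm{S_t f_p}_{L_p(\nu)}^p \geq (1 - \delta) \, \e^{-4t/p'} \norm{f_p}_{L_p(\nu)}^p
\quad\text{for all $p \in (1, 2]$ and $t \in [0, T]$.}
$$
\end{lemma}

\begin{proof}
Put $\xi = \delta/4$.  Let $(W_t)$ be the walk on $\mathbb{Z}$, started at zero,
with the same two jump rates.  Let $J_t$ count its jumps up to time $t$.  The
Poisson generating function gives
$$
\E \e^{\beta W_t / p} = \e^{-\gamma_p t}
\quad\text{where}\quad
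\gamma_p := 1 - \frac{\cosh\big( (2/p - 1) \beta / 2 \big) - 1}{\cosh(\beta/2) - 1} \leq 1 .
$$
As $\beta \downarrow 0$, the number $p \gamma_p$ converges to
$p \, (1 - (2/p - 1)^2) = 4/p'$, uniformly in $p$.  Fix $\beta$ so small that
$$
\e^{-p \gamma_p t} \geq (1 - \xi) \, \e^{-4t/p'}
\quad\text{for all $p \in (1, 2]$ and $t \leq T$.}
$$

For $t \leq T$, we have
$\e^{\beta W_t/p} \, \mathbf{1}\{J_t \geq m\} \leq \e^{\beta J_T} \, \mathbf{1}\{J_T \geq m\}$.
The expectation of the right-hand side tends to zero as $m \to \infty$, while
$\e^{-\gamma_p t} \geq \e^{-T}$.  Hence there is an integer $m \geq 1$,
independent of $k$, for which
$$
\E\big[ \e^{\beta W_t / p} \, \mathbf{1}\{ J_t < m \} \big]
	\geq (1 - \xi) \, \e^{-\gamma_p t}
\quad\text{for all $p \in (1, 2]$ and $t \leq T$.}
$$

Suppose that $m \leq a \leq k - m$.  We can couple the height chain started at
$a$ with the process $a + W$ until it leaves $\{1, \dots, k-1\}$.  On the event
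$\{J_t < m\}$, it does not leave this set by time $t$.  Therefore,
$$
(S_t f_p)(a) \geq (1 - \xi) \, \e^{-\gamma_p t} f_p(a).
$$
The quantity $\nu(a) f_p(a)^p$ takes the same value for all $a = 1, \dots, k$.
When $k \geq 2m/\xi$, the range $m \leq a \leq k - m$ contains at least
$(1 - \xi) k$ of these heights.  Summing over this range gives the result with
the factor $(1 - \xi)^{p + 2} \geq 1 - \delta$.
\end{proof}

\begin{rem}[The Height Chain Alone] \label{rem:path}
The height chain has $\lambda \geq 1$, by Lemma~\ref{lem:hardy} and the bound
$\Var(h) \leq \E (h - h(0))^2$.  For fixed $p$ and $\beta$, the mean $\E f_p$
stays bounded as $k \to \infty$, while $\E f_p^p = k \, \nu(0) \to \infty$.
Since $P_t f_p \geq S_t f_p$, Lemma~\ref{lem:killed} with $T = 1$ shows that
$\Ent_p(P_1 f_p) \geq (1 - 2\delta) \, \e^{-4/p'} \Ent_p(f_p)$ for large $k$.
In view of~\eqref{eqn:decay} and Proposition~\ref{prop:universal}, both
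$\alpha_p$ and $\ac_p$ can be made arbitrarily close to $4/p'$.
\end{rem}

\subsection{Attaching a Vector}

Fix a speed $\theta > 0$ and a dimension $d$.  The \emph{particle chain} has
state space
$$
\Omega_1 := \{0\} \cup \big( \{1, \dots, k\} \times \{\pm 1\}^d \big),
$$
and it makes three kinds of transitions.
\begin{enumerate}
\item	In the state $(a, \bm{v})$, the height $a$ moves as in
	Section~\ref{sec:path}, and $\bm{v}$ is unchanged.  A downward step from
	$(1, \bm{v})$ leads to the state $0$.
\item	In the state $0$, the particle jumps at total rate $b \, \e^{-\beta/2}$ to
	$(1, \bm{v})$, where $\bm{v}$ is drawn uniformly from $\{\pm 1\}^d$.
\item	In the state $(a, \bm{v})$, each coordinate of $\bm{v}$ flips at rate
	$\theta/2$.
\end{enumerate}
This chain is irreducible.  It is reversible with respect to the measure $\pi$
given by $\pi(0) = \nu(0)$ and $\pi(a, \bm{v}) = 2^{-d} \nu(a)$.

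\begin{lemma}[Dimension-Free Constants] \label{lem:particle}
Let $\rho_{\mathrm{ht}}$ be the log-Sobolev constant of the height chain.  For
every $d$, the particle chain satisfies
$$
\lambda \geq 1
\quad\text{and}\quad
\rho \geq \min\{ \rho_{\mathrm{ht}}, \, \theta/2 \}.
$$
\end{lemma}

\begin{proof}
Extend a function $h$ on $\Omega_1$ to a function $\tilde{h}$ on
$\{0, \dots, k\} \times \{\pm 1\}^d$ by setting $\tilde{h}(0, \bm{v}) = h(0)$.
On the larger space, consider the product of the height chain with $d$ two-point
chains that flip at rate $\theta/2$.  The functions $h$ and $\tilde{h}$ have the
same distribution.  They also have the same Dirichlet form, because a flip at
height zero does not change $\tilde{h}$.  The bound on $\rho$ now follows from
Fact~\ref{fact:lsi}.

For the spectral gap, apply Lemma~\ref{lem:hardy} to the function
$\tilde{h}(\cdot, \bm{v}) - h(0)$, and average over $\bm{v}$.  This gives
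$\Var(h) \leq \E (h - h(0))^2 \leq \Dir(h, h)$.
\end{proof}

\subsection{Forgetting the Order} \label{sec:quotient}

Run $N$ independent particles.  The product chain on $\Omega_1^N$ commutes with
permutations of the coordinates, so it projects to an irreducible reversible
chain on the set $\Omega$ of unordered configurations.  We call the projection
the \emph{configuration chain}.

Functions on $\Omega$ are the same as symmetric functions on $\Omega_1^N$.  This
identification preserves expectations, the semigroup, and the Dirichlet form.
In particular, the configuration chain has spectral gap at least one.

\section{Slow Decay of a Matrix Entropy} \label{sec:proof}

It remains to exhibit the matrix function and to choose the parameters.

\subsection{A Sum of Rank-One Matrices}

With $f_p$ as in~\eqref{eqn:fp}, define $\mtx{G} : \Omega_1 \to \Herm^d_+$ by
$$
\mtx{G}(0) := \mtx{0}
\quad\text{and}\quad
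\mtx{G}(a, \bm{v}) := f_p(a) \, \frac{\bm{v} \bm{v}^*}{d}.
$$
The symmetric function
\begin{equation} \label{eqn:F}
\mtx{F}(z_1, \dots, z_N) := \sum\nolimits_{i=1}^N \mtx{G}(z_i)
\end{equation}
descends to the configuration chain.  Its entropy is governed by the killed
walk.

\begin{lemma}[Entropy of the Sum] \label{lem:entropy}
The function~\eqref{eqn:F} satisfies
\begin{equation} \label{eqn:ent-upper}
\Ent_p(\mtx{F}) \leq N \big( 1 + N/\sqrt{d} \, \big)^2 \norm{f_p}_{L_p(\nu)}^p .
\end{equation}
For all $t \geq 0$,
\begin{equation} \label{eqn:ent-lower}
\Ent_p(P_t \mtx{F}) \geq N \Big( \e^{-4\theta t} \norm{S_t f_p}_{L_p(\nu)}^p
	- (N/d)^{p-1} \norm{f_p}_{L_p(\nu)}^p \Big).
\end{equation}
\end{lemma}

\begin{proof}
We can generate a stationary configuration from independent heights
$a_i \sim \nu$ and independent uniform vectors $\bm{v}_i \in \{\pm 1\}^d$,
ignoring $\bm{v}_i$ when $a_i = 0$.  Since $f_p(0) = 0$,
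$$
\mtx{F} = \sum\nolimits_{i=1}^N f_p(a_i) \, \frac{\bm{v}_i \bm{v}_i^*}{d}.
$$

Let $\mtx{D}$ be the $N \times N$ diagonal matrix with entries $f_p(a_i)$.  Let
$\mtx{R}$ be the $N \times N$ matrix with zero diagonal and with off-diagonal
entries $\bm{v}_i^* \bm{v}_j / d$.  The nonzero eigenvalues of $\mtx{F}$ are
those of
$$
\mtx{D}^{1/2} (\Id + \mtx{R}) \mtx{D}^{1/2}
	\psdle (1 + \norm{\mtx{R}}_{\mathrm{F}}) \, \mtx{D},
$$
where $\norm{\cdot}_{\mathrm{F}}$ is the Frobenius norm.
By~\eqref{eqn:monotone}, it follows that
$\tr \mtx{F}^p \leq (1 + \norm{\mtx{R}}_{\mathrm{F}})^2 \tr \mtx{D}^p$.  The
matrices $\mtx{R}$ and $\mtx{D}$ are independent, and
$\E \norm{\mtx{R}}_{\mathrm{F}}^2 = N(N-1)/d$.  Take the expectation, and use
Minkowski's inequality to obtain~\eqref{eqn:ent-upper}.

For the lower bound, start one particle at $(a, \bm{v})$.  Until the particle
reaches $0$, its height and its vector evolve independently.  If $\bm{v}_t$
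denotes the vector after flipping for time $t$, then
$$
\E[ \bm{v}_t \bm{v}_t^* ]
	= \e^{-2\theta t} \, \bm{v} \bm{v}^* + (1 - \e^{-2\theta t}) \, \Id
	\psdge \e^{-2\theta t} \, \bm{v} \bm{v}^* .
$$
The paths that visit $0$ make a positive-semidefinite contribution to
$P_t \mtx{G}$.  Discarding them, we find that
$$
(P_t \mtx{G})(a, \bm{v}) \psdge \e^{-2\theta t} \, (S_t f_p)(a) \, \frac{\bm{v} \bm{v}^*}{d}.
$$
Now $P_t \mtx{F} = \sum_i (P_t \mtx{G})(z_i)$, and $\bm{v}\bm{v}^*/d$ is a
projector of rank one.  McCarthy's inequality~\eqref{eqn:mccarthy} and
monotonicity~\eqref{eqn:monotone} give
$$
\E \tr (P_t \mtx{F})^p \geq N \, \e^{-2p\theta t} \norm{S_t f_p}_{L_p(\nu)}^p
	\geq N \, \e^{-4\theta t} \norm{S_t f_p}_{L_p(\nu)}^p .
$$
Finally, the mean $\E P_t \mtx{F} = (N/d) \norm{f_p}_{L_1(\nu)} \, \Id$ is spread
over all $d$ dimensions, so
$$
\tr (\E P_t \mtx{F})^p = N \, (N/d)^{p-1} \norm{f_p}_{L_1(\nu)}^p
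	\leq N \, (N/d)^{p-1} \norm{f_p}_{L_p(\nu)}^p .
$$
Subtract the last display from the preceding one to
reach~\eqref{eqn:ent-lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:separation}}

Set $\delta = \eps/12$.  We choose the parameters in the following order.
\begin{enumerate}
\item	Take $\beta$ and $k$ from Lemma~\ref{lem:killed}.
\item	Take $\theta > 0$ so small that $\e^{-4\theta T} \geq 1 - \delta$.
\item	Take $N = N(\rho_0, \kappa)$ from Theorem~\ref{thm:symmetric}, with
	$\rho_0 = \min\{\rho_{\mathrm{ht}}, \theta/2\}$ and $\kappa = \eps \delta$.
\item	Take $d$ so large that $N/\sqrt{d} \leq \delta$ and
	$(N/d)^{\eps} \leq \delta \, \e^{-2T}$.
\end{enumerate}
Lemma~\ref{lem:particle} guarantees that the particle chain meets the hypotheses
of Theorem~\ref{thm:symmetric} for this value of $d$.  Consider the
configuration chain, and let $p \in [1 + \eps, 2]$.  Note that
$2 \leq p' \leq 2/\eps$.

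First, we bound the scalar constant.  Given $f \geq 0$ on $\Omega$, put
$g = f^{p/2}$ and $q = 2/p$.  Then $\Ent_p(f) = B_q(g)$ and $2 - q = 2/p'$.
Theorem~\ref{thm:symmetric} and the inequality~\eqref{eqn:sv} imply that
$$
\Ent_p(f) \leq \Big( \frac{2}{p'} + \kappa \Big) \Dir(g, g)
	\leq \frac{1 + \kappa p'/2}{2} \cdot p \, \Dir(f, f^{p-1}).
$$
Since $\kappa p'/2 \leq \delta$, we obtain
\begin{equation} \label{eqn:scalar-final}
\alpha_p \geq \frac{2}{1 + \delta} \geq 2 - 2\delta .
\end{equation}

Next, we treat the matrix function~\eqref{eqn:F}.  For $t \leq T$, the choice of
$d$ ensures that $(N/d)^{p-1} \leq \delta \, \e^{-2T} \leq \delta \, \e^{-4t/p'}$.
Lemmas~\ref{lem:killed} and~\ref{lem:entropy} then show that
$\Ent_p(\mtx{F}) > 0$ and that
\begin{equation} \label{eqn:matrix-final}
\frac{\Ent_p(P_t \mtx{F})}{\Ent_p(\mtx{F})}
	\geq \frac{(1 - \delta)^2 - \delta}{(1 + \delta)^2} \, \e^{-4t/p'}
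	\geq (1 - 5\delta) \, \e^{-4t/p'}
\quad\text{when $0 \leq t \leq T$.}
\end{equation}

Last, we normalize the spectral gap.  We know that $\lambda \geq 1$.  For
$p = 2$, Proposition~\ref{prop:universal} gives $\ac_2 = 2\lambda$, so
\eqref{eqn:decay} and~\eqref{eqn:matrix-final} force
$(1 - 5\delta) \, \e^{-2T} \leq \e^{-2\lambda T}$.  Because $T \geq 1$ and
$5\delta \leq 1/2$, this means that $\lambda \leq 1 + 5\delta$.

Replace the generator $L$ by $L/\lambda$.  The new chain has spectral gap one.
By~\eqref{eqn:scalar-final}, its scalar Beckner constant is at least
$$
\frac{2 - 2\delta}{1 + 5\delta} \geq 2 - 12\delta = 2 - \eps .
$$
Its semigroup at time $t$ is $P_{t/\lambda}$, and $t/\lambda \leq t$.
Hence~\eqref{eqn:matrix-final} implies~\eqref{eqn:slow}.  The proof of
Theorem~\ref{thm:separation} is finished.

\section{Complements} \label{sec:complements}

We close with two matters that our results leave undecided.

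\subsection{The Endpoint}

If we divide~\eqref{eqn:beckner} by $p - 1$ and let $p \downarrow 1$, we arrive
at the modified log-Sobolev inequality for matrix-valued functions.  It is
natural to ask whether its complete constant is comparable with the scalar one.

Theorem~\ref{thm:loss} does not answer this question, even though the loss
$2/p'$ tends to zero.  The chain in Theorem~\ref{thm:separation} depends on a
lower bound for $p - 1$, and we control its scalar Beckner constants only above
that threshold.  What the theorem does show is that a comparison at the endpoint
cannot be the limit of a uniform comparison between $\ac_p$ and $\alpha_p$ at
each fixed $p$.

\subsection{The Matrix Dimension}

Our argument is effective, but the dimension $d$ that it produces is very large.
For fixed $d \geq 2$, we do not know the infimum of $\alpha_p^{(d)} / \alpha_p$
over all chains.  Theorem~\ref{thm:loss} says only that these infima decrease to
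$2/p'$ as $d \to \infty$.

\appendix

\section{Estimates for the Variational Integrand} \label{sec:psi}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
The function $\psi_c$ is continuous on $[0, \infty)$.  For $u > 0$,
$$
\psi_c'(u) = 2 \big( u - c^{2-q} u^{q-1} \big)
\quad\text{and}\quad
\psi_c''(u) = 2 - 2(q - 1) (c/u)^{2-q} .
$$
In particular, $\psi_c(c) = \psi_c'(c) = 0$.

The number $c^{2-q} u^{q-1}$ is a weighted geometric mean of $c$ and $u$, so it
lies between them.  Thus $\abs{\psi_c'(u)} \leq 2 \abs{u - c}$.  For $s$ between
$w$ and $u$, it follows that
$\abs{\psi_c'(s)} \leq 2 \abs{w - c} + 2 \abs{s - w}$.  Integrate from $w$ to
$u$ to obtain~\eqref{eqn:psi-lip}.

To prove~\eqref{eqn:psi-taylor}, suppose first that $u \leq (1 + \delta) c$.
For $0 < s \leq (1 + \delta) c$, we have
$(c/s)^{2-q} \geq (1 + \delta)^{-1} \geq 1 - \delta$, and so
$\psi_c''(s) \leq 2 (2 - q + \delta)$.  Taylor's theorem at the point $c$ gives
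$\psi_c(u) \leq (2 - q + \delta)(u - c)^2$; the case $u = 0$ follows by
continuity.

Suppose instead that $u - c > \delta c$.  The choice $w = c$
in~\eqref{eqn:psi-lip} gives
$$
\psi_c(u) \leq (u - c)^2 \leq (\delta c)^{2-r} \abs{u - c}^r .
$$
In each case, $\psi_c(u)$ is bounded by one of the two nonnegative terms on the
right-hand side of~\eqref{eqn:psi-taylor}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS22}
R.~Adamczak, B.~Polaczyk, and M.~Strzelecki.
Modified log-Sobolev inequalities, Beckner inequalities and moment estimates.
\emph{J. Funct. Anal.} 282, 2022. arXiv:2007.10209.

\bibitem{Bec89}
W.~Beckner.
A generalized Poincar\'e inequality for Gaussian measures.
\emph{Proc. Amer. Math. Soc.} 105:397--400, 1989.

\bibitem{Bha97}
R.~Bhatia.
\emph{Matrix Analysis}. Springer, 1997.

\bibitem{BT06}
S.~G. Bobkov and P.~Tetali.
Modified logarithmic Sobolev inequalities in discrete settings.
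\emph{J. Theoret. Probab.} 19:289--336, 2006.

\bibitem{CT14}
R.~Y. Chen and J.~A. Tropp.
Subadditivity of matrix $\varphi$-entropy and concentration of random matrices.
\emph{Electron. J. Probab.} 19(27), 2014.

\bibitem{CHT17}
H.-C. Cheng, M.-H. Hsieh, and M.~Tomamichel.
Exponential decay of matrix $\Phi$-entropies on Markov semigroups with
applications to dynamical evolutions of quantum ensembles.
\emph{J. Math. Phys.} 58, 2017. arXiv:1511.02627.

\bibitem{DS96}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.} 6:695--750, 1996.

\bibitem{GJLL22}
L.~Gao, M.~Junge, N.~LaRacuente, and H.~Li.
Relative entropy decay and complete positivity mixing time.
arXiv:2209.11684, 2022.

\bibitem{GJXZ26}
L.~Gao, M.~Junge, Z.~Xu, and H.~Zhang.
Noncommutative $L_p$-Poincar\'e inequalities.
arXiv:2610.25277, 2026.

\bibitem{GKS21}
A.~Garg, T.~Kathuria, and N.~Srivastava.
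Scalar Poincar\'e implies matrix Poincar\'e.
\emph{Electron. Commun. Probab.} 26, 2021.

\bibitem{Gro75}
L.~Gross.
Logarithmic Sobolev inequalities.
\emph{Amer. J. Math.} 97:1061--1083, 1975.

\bibitem{HT21}
D.~Huang and J.~A. Tropp.
From Poincar\'e inequalities to nonlinear matrix concentration.
\emph{Bernoulli} 27, 2021. arXiv:2006.16561.

\bibitem{LO00}
R.~Lata{\l}a and K.~Oleszkiewicz.
Between Sobolev and Poincar\'e.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1745,
pages 147--168. Springer, 2000.

\bibitem{LL22}
B.~Li and J.~Lu.
Interpolation between modified logarithmic Sobolev and Poincar\'e inequalities
for quantum Markovian dynamics.
arXiv:2207.06422, 2022.

\bibitem{Li20}
H.~Li.
Complete Sobolev type inequalities.
arXiv:2008.09278, 2020.

\bibitem{McC67}
C.~A. McCarthy.
$c_p$.
\emph{Israel J. Math.} 5:249--271, 1967.

\bibitem{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
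Noise stability of functions with low influences: invariance and optimality.
\emph{Ann. of Math.} 171:295--341, 2010.

\bibitem{RST10}
P.~Raghavendra, D.~Steurer, and P.~Tetali.
Approximations for the isoperimetric and spectral profile of graphs and related
parameters.
In \emph{Proc. 42nd ACM Symposium on Theory of Computing}, 2010.

\bibitem{WG26}
C.~Wang and A.~Gohari.
Matrix $\Phi$-entropic measures of dependence.
arXiv:2610.29576, 2026.

\end{thebibliography}

\end{document}
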